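\documentclass[10pt]{article}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\D}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\head}[1]{\par\vspace{2mm}\noindent{\bf #1}}
\newcommand{\proofof}{\par\vspace{2mm}\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\Box$\par\vspace{2mm}}

\begin{document}

\title{{\bf A nonlinear dispersion equation for Stokes waves \\ on flows with
counter-currents}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-12mm}

\begin{abstract}
Steady periodic gravity waves with general vorticity are considered on water of
finite depth. A short proof is given of the two theorems of Kozlov and Kuznetsov on
the bifurcation of Stokes waves from a shear flow that may contain counter-currents.
A wave of prescribed amplitude is first produced by a sinusoidal surface pressure.
The requirement that this pressure vanish is one scalar equation, which extends the
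dispersion equation to non-zero amplitudes. Solving it for the wavelength gives the
first theorem, and solving it for the parameter of the shear flow gives the second.
An example shows that the non-resonance assumption of both theorems has to include
the zero wavenumber.
\end{abstract}

\section{Introduction}

This paper deals with two-dimensional steady waves on a layer of heavy ideal fluid
in rotational motion. Kozlov and Kuznetsov \cite{KK} showed that Stokes waves, that
is, symmetric periodic waves with one crest and one trough per period, bifurcate
from a shear flow whether or not it has counter-currents. Either Bernoulli's
constant or the wavelength can be kept fixed along the branch. Our aim is to reach
both results by a shorter route.

Two devices serve this purpose. First, the shear flow is subtracted from the stream
function {\it before} the water domain is mapped onto a strip, and so the linearised
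problem can be read off without calculation. Second, the amplitude is prescribed and
a surface pressure is added as an unknown, which makes the linearised problem
invertible. Apart from elementary facts about ordinary differential equations, we
use only the implicit function theorem, the Fredholm alternative and the solvability
of Poisson's equation in a flat strip.

\subsection{Statement of the problem}

We adopt the non-dimensional variables of \cite{KK}, in which the rate of flow and
the acceleration due to gravity equal one. The water occupies the domain ${\cal D} =
\{ X \in \RR, \ 0 < Y < \xi (X) \}$, and the stream function $\Psi$ and the profile
$\xi$ are sought from the relations
\begin{align}
& \Psi_{XX} + \Psi_{YY} + \omega (\Psi) = 0 \quad \mbox{in} \ {\cal D} , \label{1} \\
& \Psi (X, 0) = 0 , \quad \Psi (X, \xi (X)) = 1 , \label{2} \\
& |\nabla \Psi (X, \xi (X))|^2 + 2 \xi (X) = 3 r . \label{3}
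\end{align}
Here $r$ is Bernoulli's constant. The vorticity distribution $\omega$ belongs to
$C^{2,\alpha}_{loc} (\RR)$, $0 < \alpha < 1$, and has a bounded derivative.

Let $S = \RR \times [0,1]$, with coordinates $(x,z)$. We write $\Pi^{k,\beta}$ and
$\Pi^{k,\beta} (S)$ for the spaces of $C^{k,\beta}$-functions on $\RR$ and on $S$
that are even and $2\pi$-periodic in $x$. The coefficient of $\cos kx$ in the
Fourier series of such a function $f$ is denoted by $f_k$.

\subsection{Background}

For unidirectional flows, the existence theory rests on the hodograph transform of
Dubreil-Jacotin \cite{DJ}; see Constantin and Strauss \cite{CS}. Counter-currents
rule this transform out. They were treated for constant vorticity by Wahl\'en
\cite{Wah} and by Constantin and Varvaruca \cite{CV}, for linear vorticity by
Ehrnstr\"om, Escher and Wahl\'en \cite{EEW}, and for general vorticity in \cite{KK}.
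Among later papers, the following are closest to ours.

\vspace{2mm}

\noindent $\bullet$ Varholm \cite{Var} extends the scheme of \cite{EEW} to analytic
vorticity, and obtains local and global branches.

\noindent $\bullet$ Wahl\'en and Weber \cite{WW} use a conformal mapping, which
admits overhanging profiles.

\noindent $\bullet$ Kozlov and Motygin \cite{KM} construct global branches with
fixed Bernoulli's constant and variable period for analytic vorticity.

\vspace{2mm}

In \cite{EEW,KK,Var} the domain is flattened first and the shear flow is subtracted
afterwards. The Fr\'echet derivative then contains extra terms, which are removed by
a linear change of unknown. This is the $\cal T$-isomorphism of \cite{EEW}, an
instance of Alinhac's good unknown \cite{Al}; a change of this kind appears in
\cite{KM} as well. One next studies the kernel and the range, and checks the
transversality condition of Crandall and Rabinowitz \cite{CR}. In \cite{KK} there is
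a separate operator equation, with its own transversality calculation, for each of
the two mechanisms. The argument below needs no change of unknown in the linearised
problem and no description of a range, and one operator equation serves for both
mechanisms.

Its ingredients have antecedents. Substitution (\ref{sub}) is a nonlinear
counterpart of the good unknown, with which it agrees to first order. Adding the
pressure is a form of the Lyapunov--Schmidt reduction, arranged like the bordered
systems of numerical bifurcation theory \cite{Kel}. Division by the amplitude is the
idea behind the proof in \cite{CR}. The dispersion equation and Lemma~1.1 come from
\cite{KK}; the lemma is proved again here.

\subsection{Stream solutions and the dispersion equation}

A {\it stream solution} is a solution $(U, h)$ of (\ref{1})--(\ref{3}) independent
of $X$, that is,
\[ U'' + \omega (U) = 0 , \quad U (0) = 0 , \quad U (h) = 1 , \quad \kappa^2 + 2 h =
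3 r , \quad \mbox{where} \ \kappa = U' (h) .
\]
The differential equation defines $U$ on the whole of $\RR$, and $U \in
C^{4,\alpha}_{loc} (\RR)$. Let $\kappa \neq 0$. If $\tau^2$ is not a Dirichlet
eigenvalue of $\D^2 / \D Y^2 + \omega' (U)$ on $(0,h)$, then the problem
\begin{equation}
\gamma'' + [ \omega' (U) - \tau^2 ] \, \gamma = 0 , \quad \gamma (0, \tau) = 0 ,
\quad \gamma (h, \tau) = 1 \label{gamma}
\end{equation}
has a unique solution $\gamma (Y, \tau)$. For these $\tau$ the {\it dispersion
equation} is
\begin{equation}
\sigma (\tau) = 0 , \quad \mbox{where} \ \sigma (\tau) = \kappa \, \gamma' (h, \tau)
- \kappa^{-1} + \omega (1) . \label{disp}
\end{equation}
Points at which $\sigma$ is undefined are not counted as roots.

\head{Lemma 1.1.} {\it The function $\sigma$ is defined on an open set, and there
$\D \sigma / \D \tau = 2 \kappa \tau \int_0^h \gamma^2 \, \D Y$.}

\subsection{Fixed Bernoulli's constant: formulation of the result}

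We make two assumptions.

\vspace{2mm}

\noindent (I) $(U, h)$ is a stream solution with Bernoulli's constant $r_*$, and
$\kappa \neq 0$.

\vspace{1mm}

\noindent (II) Equation (\ref{disp}) has a root $\tau_0 > 0$ such that $k \tau_0$ is
not a root for $k = 0, 2, 3, \dots$

\vspace{2mm}

\noindent In \cite{KK} it is also required that $r_*$ exceed the least Bernoulli
constant $r_c$ of a stream solution (see \cite{KK0}); we do not need this. Put
$\Lambda_0 = 2 \pi / \tau_0$.

\head{Theorem 1.2.} {\it Let {\rm (I)} and {\rm (II)} hold. Then there are
$\varepsilon > 0$ and a $C^1$-mapping
\[ (-\varepsilon, \varepsilon) \ni t \mapsto (\lambda, w, \eta) \in \RR \times
\Pi^{2,\alpha} (S) \times \Pi^{2,\alpha}
\]
such that, with $\Lambda = \Lambda_0 [1 + \lambda (t)]$, the pair
\begin{equation}
\xi (X, t) = \eta \Big( \frac{2 \pi X}{\Lambda} , t \Big) , \quad \Psi (X, Y, t) = U
(Y) + w \Big( \frac{2 \pi X}{\Lambda} , \frac{Y}{\xi (X,t)} , t \Big) \label{pair}
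\end{equation}
solves $(\ref{1})$--$(\ref{3})$ with $r = r_*$. For $t \neq 0$ it is a Stokes wave
of wavelength $\Lambda$. As $t \to 0$, we have $\lambda (t) = o (t)$ and
\begin{equation}
\eta = h + t \cos x + o (t) , \quad w = - t \kappa \, \gamma (h z, \tau_0) \cos x +
o (t) \label{exp}
\end{equation}
in $\Pi^{2,\alpha}$ and $\Pi^{2,\alpha} (S)$, respectively. Moreover,
\begin{equation}
\xi - \frac{h}{1 + \lambda (t)} = t \cos \frac{2 \pi X}{\Lambda} + o (t) , \quad
\Psi = U \Big( \frac{Y h}{\xi} \Big) + O (t) \label{old}
\end{equation}
in $C^{2,\alpha} (\RR)$ and $C^{2,\alpha} (\bar{\cal D})$, respectively.}

\vspace{2mm}

Formulae (\ref{old}) are the form in which the result is stated in \cite{KK}.

\subsection{Fixed wavelength: formulation of the result}

Let $U (Y; s)$ solve $U'' + \omega (U) = 0$ with $U (0; s) = 0$ and $U' (0; s) = s$,
and let $s_*$ be the value that gives the solution in (I). Since $\kappa \neq 0$,
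the equation $U (h (s); s) = 1$ defines a $C^1$-function $h (s)$ near $s_*$ with $h
(s_*) = h$. We thus have a family of stream solutions. The corresponding quantities
$\kappa (s)$, $r (s)$, $\gamma_* (Y, \tau; s)$ and $\sigma_* (\tau; s)$ are of class
$C^1$ for $(\tau, s)$ near $(\tau_0, s_*)$. The third assumption is as follows.

\vspace{2mm}

\noindent (III) $\partial_s \sigma_* (\tau_0; s_*) \neq 0$.

\head{Theorem 1.3.} {\it Let {\rm (I)--(III)} hold. Then there are $\varepsilon > 0$
and a $C^1$-mapping
\[ (-\varepsilon, \varepsilon) \ni t \mapsto (\mu, w, \eta) \in \RR \times
\Pi^{2,\alpha} (S) \times \Pi^{2,\alpha}
\]
such that the pair $(\ref{pair})$ with $\Lambda = \Lambda_0$ solves
$(\ref{1})$--$(\ref{3})$ with $r = r (s_* + \mu (t))$. For $t \neq 0$ it is a Stokes
wave. As $t \to 0$, we have $\mu (t) = o (t)$, formulae $(\ref{exp})$ hold, and
\begin{equation}
\xi - h (s_* + \mu (t)) = t \cos \tau_0 X + o (t) , \quad \Psi = U \Big( \frac{Y h
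(s_* + \mu (t))}{\xi} \Big) + O (t) \label{old2}
\end{equation}
in $C^{2,\alpha} (\RR)$ and $C^{2,\alpha} (\bar{\cal D})$, respectively.}

\vspace{2mm}

These statements depart from the wording of \cite{KK} (arXiv version) at two points.
First, assumption (II) is printed there with $k = 1, 2, \dots$, which cannot hold
because $\tau_0$ is a root. Merely deleting $k = 1$ is not enough: section~5 shows
that both theorems are false unless $k = 0$ is included.

Second, $\lambda$ and $\mu$ are described in \cite{KK} as not identically zero. No
argument for this is given there, and it is not a conclusion of the
Crandall--Rabinowitz theorem, which allows the parameter to stay constant along the
branch. We do not prove it either. In the notation of section~3, it says that
$\Sigma (t, \tau_0, r_*)$ does not vanish identically in $t$. All other conclusions
of the two theorems of \cite{KK} are contained in those above.

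\section{Operator form of the problem with a surface pressure}

In this section, $(U, h)$ is any stream solution with $\kappa \neq 0$, and $r_*$ is
its Bernoulli constant. Assumption (II) enters only in Proposition~2.3.

\subsection{Reduction to an operator equation}

We seek a wave of wavelength $2 \pi / \tau$ in the form
\begin{equation}
\xi (X) = \eta (x) , \quad \Psi (X, Y) = U (Y) + w (x, z) , \quad \mbox{where} \ x =
\tau X , \ \ z = Y / \xi (X) . \label{sub}
\end{equation}
The point is that $U$ is evaluated at the true height $Y = z \eta$. Hence it solves
(\ref{1}) exactly, whatever the profile may be. The derivatives $\partial_X$ and
$\partial_Y$ act on $w$ as
\[ D_1 = \tau \left( \partial_x - z \eta_x \eta^{-1} \partial_z \right) , \quad D_2
= \eta^{-1} \partial_z .
\]
We apply a pressure $p \cos x$ to the surface, with an unknown $p \in \RR$, and
prescribe the Fourier coefficient $\eta_1 = t$. For $u = (w, \eta, p)$ with $w|_{z=0}
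= 0$ and $\eta > 0$, this gives the equation $F (u; t, \tau, r) = 0$ with the
components
\begin{align*}
F_1 &= (D_1^2 + D_2^2) \, w + \omega (U (z \eta) + w) - \omega (U (z \eta)) , \\
F_2 &= U (\eta) + w|_{z=1} - 1 , \\
F_3 &= \tfrac12 \left[ (D_1 w)^2 + (U' (\eta) + D_2 w)^2 \right]_{z=1} + \eta -
\tfrac32 r + p \cos x , \\
F_4 &= \eta_1 - t .
\end{align*}
Its solutions with $p = 0$ solve (\ref{1})--(\ref{3}). The stream solution
corresponds to $u_* = (0, h, 0)$, and $F (u_*; 0, \tau, r_*) = 0$ for every $\tau$.
For $0 < \beta \leq \alpha$ we regard $F$ as acting between the spaces
\begin{align*}
{\cal X}^\beta &= \{ w \in \Pi^{2,\beta} (S) : w|_{z=0} = 0 \} \times \Pi^{2,\beta}
\times \RR , \\
{\cal Y}^\beta &= \Pi^{0,\beta} (S) \times \Pi^{2,\beta} \times \Pi^{1,\beta} \times
\RR .
\end{align*}

\subsection{The Fr\'echet derivative of $F$ and the dispersion equation}

\head{Lemma 2.1.} {\it The mapping $F$ is of class $C^1$ for $\beta = \alpha$, and
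of class $C^2$ for $\beta < \alpha$. Its derivative $L_\tau = F_u (u_*; t, \tau, r)$
takes $(v, \zeta, q)$ to
\[ \Big( \tau^2 v_{xx} + v_{YY} + \omega' (U) v , \ \ v|_{Y=h} + \kappa \zeta , \ \
\kappa v_Y |_{Y=h} + [1 - \kappa \omega (1)] \zeta + q \cos x , \ \ \zeta_1 \Big) ,
\]
where $v$ is regarded as a function of $x$ and $Y = h z$.}

\proofof The mapping $F$ is built from bounded linear operators, products, $\eta
\mapsto \eta^{-1}$, and superposition with $\omega$, $U'$ and $U$. The first three
operations are smooth in H\"older algebras, and the last is covered by Lemma~A in
the Appendix. If $w = 0$, then $F_1$, $D_1 w$ and $D_2 w$ vanish for every $\eta$.
Their derivatives are therefore found by putting $\eta = h$. The formula follows,
since $U' (h) = \kappa$ and $U'' (h) = - \omega (1)$. \done

\head{Lemma 2.2.} {\it Let $\sigma (\tau)$ be defined, and let the first three
components of $L_\tau (v, \zeta, q)$ vanish. Then $q = \kappa \sigma (\tau)
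\zeta_1$. If, in addition, $k \tau$ is not a root of $(\ref{disp})$ for $k = 0, 2,
3, \dots$, then $\zeta = \zeta_1 \cos x$ and $v = - \kappa \zeta_1 \gamma (Y, \tau)
\cos x$.}

\proofof For each $k \geq 0$ the Fourier coefficients satisfy
\begin{gather}
v_k'' + [ \omega' (U) - k^2 \tau^2 ] \, v_k = 0 , \quad v_k (0) = 0 , \quad v_k (h)
= - \kappa \zeta_k , \label{mode} \\
\kappa v_k' (h) + [1 - \kappa \omega (1)] \zeta_k + q \delta_{k1} = 0 . \label{modeb}
\end{gather}
If $\sigma (k \tau)$ is defined, then (\ref{mode}) gives $v_k = - \kappa \zeta_k
\gamma (\cdot, k \tau)$, and (\ref{modeb}) becomes $\kappa \sigma (k \tau) \zeta_k =
q \delta_{k1}$. Otherwise $k \neq 1$ and $k^2 \tau^2$ is a Dirichlet eigenvalue. As
$v_k (0) = 0$, the function $v_k$ is then a multiple of the eigenfunction. Hence $v_k
(h) = 0$ and $\zeta_k = 0$. Now (\ref{modeb}) gives $v_k' (h) = 0$, and so $v_k = 0$.
Both assertions follow. \done

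\head{Proposition 2.3.} {\it Under assumption {\rm (II)}, $L_{\tau_0} : {\cal
X}^\beta \to {\cal Y}^\beta$ is an isomorphism for $0 < \beta \leq \alpha$.}

\proofof We use the following classical fact from Schauder theory (see \cite{GT},
ch.~6). The operator $v \mapsto (\tau_0^2 v_{xx} + v_{YY} , \, v_Y |_{Y=h})$ is an
isomorphism of the space of $v \in \Pi^{2,\beta} (S)$ vanishing at the bottom onto
$\Pi^{0,\beta} (S) \times \Pi^{1,\beta}$. Since $\kappa \neq 0$, it follows that
\[ (v, \zeta, q) \mapsto \left( \tau_0^2 v_{xx} + v_{YY} , \ v|_{Y=h} + \kappa \zeta
, \ \kappa v_Y |_{Y=h} , \ q \right)
\]
is an isomorphism of ${\cal X}^\beta$ onto ${\cal Y}^\beta$. The operator
$L_{\tau_0}$ differs from it by a compact one, and is injective by Lemma~2.2. It
remains to apply the Fredholm alternative. \done

\subsection{Proof of Lemma 1.1}

Let $g$ solve the equation in (\ref{gamma}) with $g (0) = 0$ and $g' (0) = 1$. Then
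$\gamma = g / g (h)$, and so $\gamma$ is defined and continuous in $\tau$ on the
open set where $g (h) \neq 0$. For two points $\tau$, $\tilde \tau$ of this set,
Green's formula gives
\[ \gamma' (h, \tilde \tau) - \gamma' (h, \tau) = (\tilde \tau^2 - \tau^2) \int_0^h
\gamma (Y, \tilde \tau) \, \gamma (Y, \tau) \, \D Y .
\]
Divide by $\tilde \tau - \tau$ and let $\tilde \tau \to \tau$. \done

\section{The nonlinear dispersion equation}

Let (I) and (II) hold. By Lemma~2.1, Proposition~2.3 and the implicit function
theorem, for $(t, \tau, r)$ near $(0, \tau_0, r_*)$ the equation $F = 0$ has exactly
one solution
\[ u (t, \tau, r) = (w, \eta, p) \in {\cal X}^\alpha
\]
near $u_*$, and this solution is of class $C^1$. In particular, $u (0, \tau, r_*) =
u_*$.

\head{Proposition 3.1.} {\it Near $(0, \tau_0, r_*)$ we have $p = t \, \Sigma (t,
\tau, r)$, where $\Sigma$ is of class $C^1$ and even in $t$. Moreover,}
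\begin{gather}
\Sigma (0, \tau, r_*) = \kappa \, \sigma (\tau) , \label{Sig0} \\
u_t (0, \tau_0, r_*) = ( - \kappa \gamma (h z, \tau_0) \cos x , \ \cos x , \ 0 ) .
\label{ut}
\end{gather}

\proofof The implicit function theorem also applies in ${\cal X}^\beta$ with $\beta <
\alpha$, where $F$ is of class $C^2$. By uniqueness it yields the same solution, and
so the scalar function $p$ is of class $C^2$. The shift $x \mapsto x + \pi$ turns a
solution with the values $(t, p)$ into one with the values $(-t, -p)$. By uniqueness
again, $p$ is odd in $t$. Hence $p = t \Sigma$, where $\Sigma = \int_0^1 p_t (\theta
t, \tau, r) \, \D \theta$ is even and of class $C^1$.

Differentiating $F = 0$ with respect to $t$ at $(0, \tau, r_*)$, we get $L_\tau u_t =
(0, 0, 0, 1)$. Lemma~2.2 with $\zeta_1 = 1$ now gives (\ref{Sig0}) and (\ref{ut}).
\done

Thus $u (t, \tau, r)$ is a free wave whenever
\begin{equation}
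\Sigma (t, \tau, r) = 0 . \label{nd}
\end{equation}
In view of (\ref{Sig0}), we call (\ref{nd}) the {\it nonlinear dispersion equation}.

\section{Proofs of the theorems}

\subsection{Proof of Theorem 1.2}

By (\ref{Sig0}) and Lemma~1.1, at the point $(0, \tau_0, r_*)$ we have
\[ \Sigma = 0 , \quad \Sigma_\tau = 2 \kappa^2 \tau_0 \int_0^h \gamma^2 \, \D Y > 0 .
\]
Hence (\ref{nd}) with $r = r_*$ has a locally unique solution $\tau (t)$ of class
$C^1$, and $\tau (0) = \tau_0$. It is even because $\Sigma$ is, and so $\tau' (0) =
0$. Put $\lambda (t) = \tau_0 / \tau (t) - 1 = o (t)$. The curve $t \mapsto u (t,
\tau (t), r_*)$ is of class $C^1$ in ${\cal X}^\alpha$ and has $p = 0$, so it
consists of solutions to (\ref{1})--(\ref{3}). Its derivative at $t = 0$ is
(\ref{ut}), which proves (\ref{exp}).

The function $t^{-1} \eta_x + \sin x$ tends to zero in $C^1$ and vanishes at $x = 0$
and $x = \pi$. It is therefore $o (1) \sin x$ uniformly on $[0, \pi]$. Thus $t^{-1}
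\eta_x < 0$ on $(0, \pi)$ for small $t \neq 0$, and we have a Stokes wave.

The first formula (\ref{old}) follows from (\ref{exp}) and $\lambda (t) = o (t)$. In
the variables $(x, z)$, the difference $\Psi - U (Y h / \xi)$ equals $w + U (z \eta)
- U (z h)$. By Lemma~A, this is a $C^1$-function of $t$ with values in
$\Pi^{2,\alpha} (S)$, and it vanishes at $t = 0$. The change of variables in
(\ref{sub}) distorts $C^{2,\alpha}$-norms by factors bounded uniformly in $t$, which
gives the second formula (\ref{old}). \done

\subsection{Proof of Theorem 1.3}

We claim that (\ref{Sig0}) persists along the family of stream solutions:
\begin{equation}
\Sigma (0, \tau_0, r (s)) = \kappa (s) \, \sigma_* (\tau_0; s) \quad \mbox{for $s$
near} \ s_* . \label{Sigs}
\end{equation}
Fix such an $s$. Written in the form (\ref{sub}), the corresponding stream solution
is the triple $(U (z h (s); s) - U (z h (s)) , \, h (s) , \, 0)$, which tends to
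$u_*$ in ${\cal X}^\alpha$ as $s \to s_*$. By uniqueness it equals $u (0, \tau_0, r
(s))$. Now let $(w, \eta, p) = u (t, \tau_0, r (s))$, and write the same stream
function as
\[ \Psi = U (Y; s) + \tilde w , \quad \mbox{where} \ \tilde w = w + U (z \eta) - U
(z \eta; s) .
\]
The curve $t \mapsto (\tilde w, \eta, p)$ is of class $C^1$ by Lemma~A, and it
passes through $(0, h (s), 0)$ at $t = 0$. It solves the equation $F = 0$ built from
the stream solution $(U (\cdot; s), h (s))$. Differentiating at $t = 0$ and applying
Lemmas~2.1 and 2.2 to that stream solution, we get $p_t = \kappa (s) \sigma_*
(\tau_0; s)$. This is (\ref{Sigs}).

By (\ref{Sigs}) and (III), the $C^1$-function $\Sigma (t, \tau_0, r (s))$ vanishes
at $(t, s) = (0, s_*)$ and has a non-zero $s$-derivative there. Hence (\ref{nd}) has
a solution $s = s_* + \mu (t)$, where $\mu$ is even, of class $C^1$, and $\mu (0) =
\mu' (0) = 0$. The rest of section~4.1 applies to the curve $t \mapsto u (t, \tau_0,
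r (s_* + \mu (t)))$. It gives (\ref{old2}) because $h (s_* + \mu (t)) - h = o (t)$.
\done

\section{Example: on the value $k = 0$ in assumption (II)}

This section plays no part in the proofs above. It shows that the correction made in
(II) cannot be avoided.

\head{Proposition 5.1.} {\it For $\omega (\Psi) = \Psi$ there are a stream solution
with $r_* > r_c$ and a root $\tau_0$ of $(\ref{disp})$ with the following
properties. Assumptions {\rm (I)} and {\rm (III)} hold, and $k \tau_0$ is not a root
for $k \geq 2$. However, problem $(\ref{1})$--$(\ref{3})$ has no family of solutions
of wavelength $\Lambda_0 [1 + \lambda (t)]$ with $r = r_*$ and $\lambda (t) \to 0$
satisfying $(\ref{old})$. Nor has it a family of wavelength $\Lambda_0$ with $r = r
(s_* + \mu (t))$ and $\mu (t) \to 0$ satisfying $(\ref{old2})$.}

\proofof Define $\kappa \in (1/2, 1)$ by $\kappa^3 + \kappa = 1$, define $h \in (\pi,
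3 \pi / 2)$ by $\cot h = \kappa$, and put $U = \sin Y / \sin h$. The pair $(-U, h -
\pi)$ is also a stream solution and has a smaller Bernoulli constant, so $r_* >
r_c$. Here $\sigma (\tau) = \kappa [ \gamma' (h, \tau) - \kappa ]$. Since $\gamma
(\cdot, 0) = U$, we have $\sigma (0) = 0$.

For $\tau \geq 1$ we have $\gamma' (h, \tau) = n \coth n h$ with $n^2 = \tau^2 - 1$.
This increases with $n$, equals $1 / h < \kappa$ at $n = 0$, and exceeds $\kappa$ at
$n = \kappa$. So there is exactly one root $\tau_0$ in $[1, \infty)$, and
\begin{equation}
1 < \tau_0^2 < 1 + \kappa^2 = \kappa^{-1} . \label{bound}
\end{equation}
The family of stream solutions is $s \sin Y$, and so $\D h / \D s \neq 0$ and
$\kappa (s) = \cot h (s)$. Both $\kappa (s)$ and $n \coth n h (s)$ are positive and
have negative derivatives with respect to $h (s)$. This gives (III).

Suppose that one of the two families exists. On the surface, the outward normal
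derivative of $\Psi$ is close to $\kappa > 0$, and so it equals $\rho (\xi)$, where
$\rho (y) = \sqrt{3 r - 2 y}$. Let $V$ be a $\Lambda$-periodic solution of $\nabla^2
V + V = 0$ vanishing at the bottom. Green's formula for $V$ and $\Psi$ yields
\begin{equation}
\int_0^\Lambda \Big[ V \rho (\xi) \sqrt{1 + \xi_X^2} - V_Y + \xi_X V_X \Big]_{Y =
\xi} \D X = 0 . \label{green}
\end{equation}

Consider the first family, and take $V = U$. The function $f = U \rho - U'$ satisfies
\[ f (h) = 0 , \quad f' (h) = \kappa^2 - \kappa^{-1} + 1 = 0 , \quad f'' (h) = - 2 -
\kappa^{-3} .
\]
Hence, up to cubic terms, twice the integrand in (\ref{green}) is $\kappa \xi_X^2 -
(2 + \kappa^{-3}) (\xi - h)^2$. By (\ref{old}), $\xi - h = c + t \cos (2 \pi X /
\Lambda) + o (t)$ with a constant $c = c (t) \to 0$. Taking the mean value, we obtain
\begin{equation}
\tfrac12 (\kappa \tau_0^2 - 2 - \kappa^{-3}) \, t^2 - (2 + \kappa^{-3}) \, c^2 = o
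(t^2 + c^2) , \label{contra}
\end{equation}
which is impossible because $\kappa \tau_0^2 < 1$ by (\ref{bound}).

For the second family, put $s = s_* + \mu (t)$ and $\zeta = \xi - h (s) = t \cos
\tau_0 X + o (t)$. First take $V = \gamma_* (Y, \tau_0; s) \cos \tau_0 X$. Expanding
(\ref{green}) to first order in $\zeta$ and integrating the last term by parts, we
get
\[ \sigma_* (\tau_0; s) \int_0^{\Lambda_0} \zeta \cos \tau_0 X \, \D X = O (t^2) .
\]
Thus $\sigma_* (\tau_0; s) = O (t)$, and $\mu (t) = O (t)$ by (III). Next take $V = U
(\cdot; s)$ and expand about $h (s)$. The only new term is $[ \kappa (s)^2 - \kappa
(s)^{-1} + 1 ] \, \zeta$. Its coefficient is $O (t)$ and the mean value of $\zeta$ is
$o (t)$, so it contributes $o (t^2)$. We arrive at (\ref{contra}) with $c = 0$, which
is again impossible. \done

\section*{Appendix. On superposition operators}

The following standard fact is included for completeness.

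\head{Lemma A.} {\it Let $0 < \beta < \delta \leq 1$, let $j, m \in \{0, 1, 2\}$, and
let $f \in C^{j+m,\delta}_{loc} (\RR)$. Then $v \mapsto f (v)$ is a $C^m$-mapping of
$\Pi^{2,\beta}$ into $\Pi^{j,\beta}$, and likewise on $S$. For $m \geq 1$ its
derivative is multiplication by $f' (v)$.}

\proofof Let $j = m = 0$, and let $v_n \to v$ in $\Pi^{2,\beta}$. The functions $v_n$
are uniformly Lipschitz, so $f (v_n)$ is bounded in $C^{0,\delta}$ and converges
uniformly to $f (v)$. By interpolation it converges in $C^{0,\beta}$. The chain rule
and the continuity of products extend this to $j = 1, 2$. For $m \geq 1$, use
induction and the identity
\[ f (v + \varphi) - f (v) - f' (v) \varphi = \varphi \int_0^1 [ f' (v + \theta
\varphi) - f' (v) ] \, \D \theta ,
\]
in which the integral tends to zero in $\Pi^{j,\beta}$ as $\varphi \to 0$, by the
case $m = 0$. \done

The lemma is applied to $(f, j) = (\omega, 0)$, $(U', 1)$ and $(U, 2)$. In each case
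$f \in C^{j+2,\alpha}_{loc} \subset C^{j+1,1}_{loc}$. We may therefore take $m = 2$,
$\delta = \alpha$ when $\beta < \alpha$, and $m = 1$, $\delta = 1$ when $\beta =
\alpha$.

\end{document}
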